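\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\na}{\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{An elementary proof of the equivalence between uniform log-Sobolev and mean-field Polyak-Łojasiewicz inequalities}
\author{Claude}
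\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a mean-field energy which is flat-convex up to a quadratic term of finite rank. Monmarché has shown that its $N$-particle Gibbs measures satisfy a log-Sobolev inequality uniformly in $N$ if and only if the free energy has a unique minimiser and satisfies a Polyak-Łojasiewicz inequality. His argument is a two-scale decomposition built on two earlier theorems: the low-temperature log-Sobolev inequality of Chewi and Stromme, and Wang's uniform inequality for flat-convex energies.

We give a short proof which uses neither, and quotes only textbook facts. A Gaussian conditioning turns the Polyak-Łojasiewicz inequality into a second moment bound for the order parameter, and this bound is enough to compare the Gibbs measure with a single product measure. The proof treats all $N\geqslant 1$ at once, on $\R^d$ and on the torus, and needs only part of the original assumptions.
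\end{abstract}

\section{Introduction}

\subsection{Free energy and mean-field Gibbs measures}

Let $E$ be $\R^d$ or the flat torus $\T^d$, and let $\cP(E)$ be the set of probability measures on $E$ with a finite second moment. We write $\rho(f)=\int f\dd\rho$ and identify a measure with its density. An energy $\cE:\cP(E)\to(-\infty,\infty]$ gives rise to two objects. The first is the free energy
\[
\cF(\rho)=\cE(\rho)+\cH(\rho)\,,\qquad \cH(\rho)=\int_E\rho\ln\rho\,,
\]
with $\cH(\rho)=\infty$ when $\rho$ has no density. The second is the sequence of Gibbs measures on $E^N$,
\[
\mu_\infty^N\propto e^{-U_N}\,,\qquad U_N(\bx)=N\cE(\pi_\bx)\,,\qquad \pi_\bx=\frac1N\sum_{i=1}^N\delta_{x_i}\,.
\]
The Langevin diffusion with potential $U_N$ samples $\mu_\infty^N$, and its mean-field limit is the Wasserstein gradient flow of $\cF$.

\subsection{The two convergence rates}

Set $\cF^c=\cF-\inf\cF$. The gradient flow dissipates $\cF$ at the rate
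\[
\cI(\rho)=\int_E\Big|\na\ln\rho+\na\frac{\delta\cE}{\delta m}(\rho,\cdot)\Big|^2\dd\rho\,.
\]
The Polyak-Łojasiewicz (PŁ) constant $\lambda$ is the best constant in
\begin{equation}\label{eq:PL}
\forall\rho\in\cP(E),\qquad 2\lambda\,\cF^c(\rho)\leqslant\cI(\rho)\,.
\end{equation}
For the particles, write $\cH(\rho|\mu)=\rho(\ln\frac{\dd\rho}{\dd\mu})$ and $\cI(\rho|\mu)=\rho(|\na\ln\frac{\dd\rho}{\dd\mu}|^2)$. Fisher informations have their usual weak meaning, $\cI(f^2\mu|\mu)=4\mu(|\na f|^2)$. We say that $\mu$ satisfies the log-Sobolev inequality LSI($\kappa$) if $2\kappa\cH(\cdot|\mu)\leqslant\cI(\cdot|\mu)$, and we call $\lambda_N$ the best such $\kappa$ for $\mu_\infty^N$. The LSI is uniform if $\inf_N\lambda_N>0$.

\subsection{Motivation and objective}

The bound $\lambda\geqslant\limsup\lambda_N$ is known in great generality \cite{DGPS,GLWZ}, and a conjecture of Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} raised the question of a converse. Monmarché \cite[Theorem 5]{Mon} proved that, for a large class of energies, the LSI is uniform exactly when $\lambda>0$ and $\cF$ has a unique minimiser.

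In \cite{Mon}, the PŁ inequality is transferred to a coarse-grained free energy, then to a renormalised potential, whose regularity has to be assumed or checked. The theorem of Chewi and Stromme \cite{CS} and a quantitative Laplace estimate give an LSI for a macroscopic variable. Wang's theorem \cite{Wang24} gives an LSI for the particles given this variable, with a non-uniform constant whose tails must be controlled. A covariance estimate then joins the two scales. Our objective is a proof of the same theorem which dispenses with this construction and with the two theorems behind it.

\subsection{Overview of the proof and organisation}

The non-convex part of the energy depends on a parameter $\rho(\varphi)\in\R^k$. Our main observation is that no LSI is needed for this parameter: a second moment bound suffices. There are three steps.

First, the PŁ inequality bounds the distance from $\rho(\varphi)$ to its equilibrium value by a multiple of $\sqrt{\cI(\rho)}$.

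Second, we apply this bound after conditioning the particles on a noisy observation of $\pi_\bx(\varphi)$. This shows that $\pi_\bx(\varphi)$ is at distance $O(N^{-1/2})$ from equilibrium under every law with bounded Fisher information.

Third, such a law has bounded entropy with respect to the $N$-fold product of the minimiser. This gives a defective LSI, and the Efron-Stein inequality for the product removes the defect. The flat-convex part of the energy is handled throughout by one pointwise inequality, Lemma~\ref{lem:W}.

The statements are gathered in Section~\ref{sec:results}. The second and third steps are carried out in Section~\ref{sec:LSI}. Section~\ref{sec:other} contains the first step and the converse implication.

\subsection{Related works}

The closest work is \cite{Mon}, to which the theorem is due. It builds on the two-scale method of Bauerschmidt, Bodineau and Dagallier \cite{BB,BBD}. We keep two ideas from these papers: the auxiliary Gaussian (Hubbard-Stratonovich) variable and, from \cite{Mon}, the use of minimisers of tilted free energies as test measures in~\eqref{eq:PL}.

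The PŁ inequality was applied to conditional laws by Wang \cite{Wang25}, who obtained a defective LSI for exchangeable laws and pair interactions. Delgadino, Gvalani and Rosenzweig \cite{DGR} have since identified $\lim\lambda_N$ for semiconvex pair interactions on the torus, by a sharp defective inequality, a Gaussian compactness theorem and a linearisation argument. Both works condition on subsets of particles. The result of \cite{DGR} is much finer than ours and has no rank condition, but it covers neither $\R^d$ nor non-pairwise energies. We say nothing about sharp constants or infinite rank.

In the flat-convex case the uniform LSI is due to \cite{Wang24,CNZ}. The proof in \cite{Wang24} tightens a defective inequality of Chen, Ren and Wang \cite{CRW} by a Poincaré inequality derived from the Bochner formula. We follow the same classical outline, and Lemma~\ref{lem:entropy} is a version of the argument of \cite{CRW}. Comparison with a product measure is also used for Coulomb gases, see \cite{GLNW} and the references there. Our Poincaré inequality follows instead the principle that a defective LSI and a weak Poincaré inequality give a spectral gap \cite{Aida,RW}.

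Finally, Proposition~\ref{prop:EB} is a statement of Otto-Villani type \cite{OV}, proved by a variational argument familiar in optimisation \cite{BDLM,DIL}. Proposition~\ref{prop:converse} follows \cite{DGPS,GLWZ,Mon}, with different test measures.

\section{Results}\label{sec:results}

\subsection{The class of energies}

The next assumption is in force in the whole paper. The total variation norm is $\|\sigma\|_\TV=\sup_{|h|\leqslant1}\sigma(h)$, so that two probability measures are at distance at most $2$.

\begin{assumption}\label{ass}
The energy is
\[
\cE(\rho)=\rho(V)+\cE_c(\rho)-\frac12|\rho(\varphi)|^2\,,
\]
where, for some $k\geqslant1$ and $L,M>0$:
\begin{itemize}
\item $V\in\mathcal C^1(E,\R)$. If $E=\R^d$, then $V$ is the sum of a strongly convex, a bounded and a Lipschitz function, and $\cE(\rho)\geqslant c_0\rho(|x|^2)-C_0$ for some $c_0,C_0>0$ and all $\rho$.
\item $\varphi\in\mathcal C^1(E,\R^k)$ is $L$-Lipschitz.
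\item $\cE_c:\cP(E)\to\R$ is flat-convex, that is, convex along the segments $\rho_t=(1-t)\rho+t\rho'$. It has a flat derivative $e_\rho\in\mathcal C^1(E,\R)$, meaning that $\cE_c(\rho')-\cE_c(\rho)=\int_0^1(\rho'-\rho)(e_{\rho_t})\dd t$, with $\|e_\rho\|_\infty\leqslant M$ and
\begin{equation}\label{eq:TV}
\|e_\rho-e_{\rho'}\|_\infty+\|\na e_\rho-\na e_{\rho'}\|_\infty\leqslant M\|\rho-\rho'\|_\TV\,.
\end{equation}
\end{itemize}
\end{assumption}

\begin{remark}\label{rem}
The hypotheses of \cite[Theorem 5]{Mon} are Assumptions 1 to 5 of that paper. Its Assumptions 1, 2 and 5 already imply ours. Only~\eqref{eq:TV} is not listed there, and it follows by integrating along a segment the bounds on $\frac{\delta^2\cE_c}{\delta m^2}$ and $\na_x\frac{\delta^2\cE_c}{\delta m^2}$. We do not use its Assumptions 3 and 4, the bound on $D^2\cE_c$, or the splitting of $\varphi$ into linear and bounded parts.
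\end{remark}

\subsection{Expansion around a product measure}

For $m\in\cP(E)$, the flat derivative of $\cE$ at $m$ is
\[
u_m=V+e_m-m(\varphi)\cdot\varphi\,,
\]
so that $\cI(m)=m(|\na\ln m+\na u_m|^2)$. The following routine facts are checked in Section~\ref{sec:min}.

\begin{lemma}\label{lem:min}
\begin{enumerate}[label=(\roman*)]
\item $\cF$ is bounded below, its sublevel sets are compact for the Wasserstein distance $\mathcal W_1$, and $|\rho(\varphi)|\leqslant C_1(1+\sqrt{\cF^c(\rho)})$ for some $C_1>0$ and all $\rho$.
\item If $q\in\mathcal C^1(\R^k,\R)$ and $m$ minimises $\rho\mapsto\cF(\rho)+q(\rho(\varphi))$, then
\[
m\propto\exp\big(-u_m-\na q(m(\varphi))\cdot\varphi\big)\,.
\]
\end{enumerate}
\end{lemma}

Since $\rho\mapsto\rho(\varphi)$ is $\mathcal W_1$-continuous, a minimiser as in (ii) exists whenever $q\geqslant0$. We fix a minimiser $\mu_*$ of $\cF$ and put $\theta_*=\mu_*(\varphi)$.

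For $m\in\cP(E)$ and $\bx\in E^N$, define the remainders
\[
W_m(\bx)=N\big[\cE_c(\pi_\bx)-\cE_c(m)-(\pi_\bx-m)(e_m)\big]\,,\qquad Q_m(\bx)=\frac N2|\pi_\bx(\varphi)-m(\varphi)|^2\,,
\]
and the probability measure
\[
P_m\propto e^{-W_m}m^{\otimes N}\,.
\]
Both remainders are non-negative, and $|\na Q_m|^2\leqslant2L^2Q_m$. When $\cE(m)<\infty$,
\begin{equation}\label{eq:expansion}
U_N(\bx)=N\cE(m)+N(\pi_\bx-m)(u_m)+W_m(\bx)-Q_m(\bx)\,.
\end{equation}

\subsection{Intermediary results}

Call a probability measure $\rho$ \emph{$\mu$-regular} if $\dd\rho/\dd\mu$ is Lipschitz, bounded, and bounded away from $0$. We go from the PŁ inequality to the LSI through two conditions.
\begin{enumerate}
\item Error bound: there is $K>0$ such that
\begin{equation}\label{eq:EB}
\forall m\in\cP(E),\qquad|m(\varphi)-\theta_*|\leqslant K\sqrt{\cI(m)}\,.
\end{equation}
\item Moment bound: there is $K'>0$ such that, for all $N\geqslant1$ and all $\mu_\infty^N$-regular $\rho$,
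\begin{equation}\label{eq:moment}
N\int_{E^N}|\pi_\bx(\varphi)-\theta_*|^2\rho(\dd\bx)\leqslant K'\big(1+\cI(\rho|\mu_\infty^N)\big)\,.
\end{equation}
\end{enumerate}

\begin{proposition}\label{prop:EB}
If $\lambda>0$ and $\mu_*$ is the only minimiser of $\cF$, then~\eqref{eq:EB} holds.
\end{proposition}

\begin{proposition}\label{prop:moment}
The error bound~\eqref{eq:EB} implies the moment bound~\eqref{eq:moment}.
\end{proposition}

\begin{proposition}\label{prop:LSI}
The moment bound~\eqref{eq:moment} implies $\inf_{N\geqslant1}\lambda_N>0$.
\end{proposition}

\begin{proposition}\label{prop:converse}
If $\limsup\lambda_N>0$, then $\lambda\geqslant\limsup\lambda_N$ and $\cF$ has a unique minimiser.
\end{proposition}

\subsection{Final result}

The four propositions form a cycle of implications. They prove the following statement, which contains \cite[Theorem 5]{Mon} by Remark~\ref{rem}.

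\begin{theorem}\label{thm}
Under Assumption~\ref{ass}, these two properties are equivalent:
\begin{enumerate}
\item $\lambda_N>0$ for every $N\geqslant1$, and $\liminf_{N\to\infty}\lambda_N>0$;
\item $\lambda>0$, and $\cF$ has exactly one global minimiser.
\end{enumerate}
They are also equivalent to~\eqref{eq:EB}, and to~\eqref{eq:moment}.
\end{theorem}

\section{Proof of the uniform LSI}\label{sec:LSI}

From now on, $C$ and $c$ are positive constants which may change from line to line. They never depend on $N$, on the variable $\theta$ below, or on test functions and measures.

\subsection{Classical tools}\label{sec:tools}

For a law $\rho$ on $E^N$, let $\bar\rho=\int\pi_\bx\,\rho(\dd\bx)$ be the average of its marginals, and $\rho_i$ the conditional law of $x_i$ given the other coordinates. Given $m\in\cP(E)$, let $\E_i$ and $\Var_i$ be the mean and variance with respect to $x_i\sim m$, the other coordinates being frozen. As usual, LSI($\kappa$) is equivalent to $\kappa\,\Ent_\mu(f^2)\leqslant2\mu(|\na f|^2)$ for all bounded Lipschitz $f$, where $\Ent_\mu(g)=\mu(g\ln g)-\mu(g)\ln\mu(g)$. We use the following facts, see \cite[Chapter 5]{BGL} and \cite[Chapters 3 and 4]{BLM}.

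\begin{enumerate}[label=(\alph*)]
\item\label{t:HS} (Holley-Stroock) If $\mu$ satisfies LSI($\kappa$) and $\sup w-\inf w\leqslant r$, then the probability measure proportional to $e^{-w}\mu$ satisfies LSI($\kappa e^{-r}$).

\item\label{t:BE} For each $r>0$, the probability measures proportional to $e^{-V-v-w}$, with $v$ $r$-Lipschitz and $\|w\|_\infty\leqslant r$, satisfy an LSI with a common constant. On $\T^d$ this follows from~\ref{t:HS}. On $\R^d$ it follows from~\ref{t:HS} and the Bakry-Émery criterion, because convolution with $\mathcal N(0,\sigma^2I_d)$ moves an $\ell$-Lipschitz function by at most $\ell\sigma\sqrt d$ and bounds its Hessian by $\ell/\sigma$.

\item\label{t:T1} LSI($\kappa$) is stable under tensor powers and implies $\kappa\Var_\mu(f)\leqslant\mu(|\na f|^2)$. If $\mu$ on $E^N$ satisfies LSI($\kappa$) and $h:E\to\R^n$ is $\ell$-Lipschitz, then Herbst's argument for the $\ell N^{-1/2}$-Lipschitz map $\bx\mapsto\pi_\bx(h)$ gives
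\[
|\bar\rho(h)-\bar\mu(h)|^2\leqslant\frac{2\ell^2}{\kappa N}\cH(\rho|\mu)\,.
\]

\item\label{t:prod} For $\nu=m^{\otimes N}$,
\[
\Var_\nu(f)\leqslant\sum_i\nu(\Var_if)\,,\qquad\cH(\rho|\nu)\leqslant\sum_i\rho\big(\cH(\rho_i|m)\big)\,,\qquad N\cI(\bar\rho|m)\leqslant\cI(\rho|\nu)\,.
\]
These are the Efron-Stein inequality, the tensorisation of entropy, and Jensen's inequality for the convex function $(s,z)\mapsto|z|^2/s$.

\item\label{t:Rot} (Rothaus) If $\Ent_\mu(f^2)\leqslant A\mu(|\na f|^2)+B\mu(f^2)$ and $\Var_\mu(f)\leqslant D\mu(|\na f|^2)$ for all bounded Lipschitz $f$, then $\Ent_\mu(f^2)\leqslant(A+(B+2)D)\mu(|\na f|^2)$ for all such $f$.
\end{enumerate}

\subsection{The flat-convex part}

In this subsection $m\in\cP(E)$ is arbitrary, and we write $\nu=m^{\otimes N}$, $W=W_m$ and $P=P_m$. Convexity makes $W$ a Lyapunov function for the dynamics which resamples each particle from $m$.

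\begin{lemma}\label{lem:W}
In each variable, $W$ is $2M$-Lipschitz and has oscillation at most $4M$. Moreover,
\begin{equation}\label{eq:drift}
\sum_{i=1}^N(\E_iW-W)\leqslant2M-W\,.
\end{equation}
In particular, $\nu(W)\leqslant2M$.
\end{lemma}

\begin{proof}
We have $W(\bx)=NB(\pi_\bx)$, where $B(p)=\cE_c(p)-\cE_c(m)-(p-m)(e_m)$ is flat-convex, vanishes at $m$, and has derivative $b_p=e_p-e_m$. Let $\bx'$ be $\bx$ with $x_i$ replaced by $y$, and $p_t=(1-t)\pi_\bx+t\pi_{\bx'}$. Then
\[
W(\bx')-W(\bx)=\int_0^1\big[b_{p_t}(y)-b_{p_t}(x_i)\big]\dd t\,.
\]
By~\eqref{eq:TV}, $b_p$ and $\na b_p$ are bounded by $2M$, which gives the first claim. As $\|p_t-\pi_\bx\|_\TV\leqslant2t/N$, the integral is also at most $b_{\pi_\bx}(y)-b_{\pi_\bx}(x_i)+2M/N$. Integrate over $y\sim m$, sum over $i$ and use convexity:
\[
\sum_i(\E_iW-W)(\bx)\leqslant N(m-\pi_\bx)(b_{\pi_\bx})+2M\leqslant N\big[B(m)-B(\pi_\bx)\big]+2M\,.
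\]
This is~\eqref{eq:drift}. The last claim holds because the left-hand side has mean zero under $\nu$.
\end{proof}

We draw two consequences: an entropy bound and a weak Poincaré inequality.

\begin{lemma}\label{lem:entropy}
If $m$ satisfies LSI($\kappa$) and $\dd\rho/\dd P$ is positive and locally Lipschitz, then
\[
\cH(\rho|\nu)+\rho(W)\leqslant\frac{e^{4M}}{2\kappa}\cI(\rho|P)+2M\,.
\]
\end{lemma}

\begin{proof}
The conditional law $P_i$ has density $e^{-W}/\E_ie^{-W}$ with respect to $m$. By~\ref{t:HS} and Jensen's inequality,
\[
\frac{e^{4M}}{2\kappa}\cI(\rho_i|P_i)\geqslant\cH(\rho_i|P_i)=\cH(\rho_i|m)+\rho_i(W)+\ln\E_ie^{-W}\geqslant\cH(\rho_i|m)+\rho_i(W-\E_iW)\,.
\]
Integrate against $\rho$ and sum over $i$. On the left, the Fisher informations add up to $\cI(\rho|P)$. On the right, use~\ref{t:prod} and~\eqref{eq:drift}.
\end{proof}

\begin{lemma}\label{lem:weak}
If $m$ satisfies LSI($\kappa$), then for all Lipschitz $g:E^N\to[0,1]$ and all $R>0$,
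\[
\Var_\nu(g)\leqslant\frac{12M}R+\frac{4e^{R+4M}}\kappa\,\nu\big(|\na g|^2e^{-W}\big)\,.
\]
\end{lemma}

\begin{proof}
Let $\chi=(1-W/R)_+$. Its values at any two points satisfy $(\chi-\chi')^2\leqslant\frac1R(\chi-\chi')(W'-W)$. Averaging over two independent copies of $x_i$ gives $\Var_i\chi\leqslant\frac1R\E_i[\chi(\E_iW-W)]$. Hence, by~\eqref{eq:drift},
\[
\sum_i\nu(\Var_i\chi)\leqslant\frac{2M}R\,.
\]
If $\E_i\chi>0$, then $W\leqslant R+4M$ for every value of $x_i$. Writing $g\chi-\E_ig\,\E_i\chi=g(\chi-\E_i\chi)+(g-\E_ig)\E_i\chi$ and using the Poincaré inequality of $m$, we get
\[
\Var_i(g\chi)\leqslant2\Var_i\chi+2(\E_i\chi)^2\Var_ig\leqslant2\Var_i\chi+\frac{2e^{R+4M}}\kappa\E_i\big(|\na_ig|^2e^{-W}\big)\,.
\]
By Efron-Stein, $\Var_\nu(g\chi)\leqslant4M/R+2\kappa^{-1}e^{R+4M}\nu(|\na g|^2e^{-W})$. Finally, $\Var_\nu(g)\leqslant2\Var_\nu(g\chi)+2\nu(1-\chi)$, and $\nu(1-\chi)\leqslant\nu(W)/R\leqslant2M/R$.
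\end{proof}

\subsection{The moment bound}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
For $\theta\in\R^k$, let $m_\theta$ be a minimiser of $\rho\mapsto\cF(\rho)+\frac12|\rho(\varphi)-\theta|^2$, and let
\[
\mu_\theta^N(\bx)\propto\exp\Big(-U_N(\bx)-\frac N2|\pi_\bx(\varphi)-\theta|^2\Big)\propto\exp\big(-N\pi_\bx(V-\theta\cdot\varphi)-N\cE_c(\pi_\bx)\big)\,.
\]
Lemma~\ref{lem:min} gives $m_\theta\propto\exp(-V-e_{m_\theta}+\theta\cdot\varphi)$, and therefore $\mu_\theta^N=P_{m_\theta}$.

\medskip
\noindent\emph{Step 1: fixed $\theta$.} We claim that, for every $\mu_\theta^N$-regular $\rho$,
\begin{equation}\label{eq:claim}
|\theta-\theta_*|^2\leqslant C\Big(|\theta-\bar\rho(\varphi)|^2+\frac{1+\cI(\rho|\mu_\theta^N)}N\Big)\,.
\end{equation}
For any $m_\theta$-regular $m$,
\[
\na\ln m+\na u_m=\na\ln\frac m{m_\theta}+\na(e_m-e_{m_\theta})+\na\big[(\theta-m(\varphi))\cdot\varphi\big]\,.
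\]
Take norms in $L^2(m)$ and use~\eqref{eq:EB} and~\eqref{eq:TV}:
\begin{equation}\label{eq:EBtheta}
|\theta-\theta_*|\leqslant(1+KL)|\theta-m(\varphi)|+K\sqrt{\cI(m|m_\theta)}+KM\|m-m_\theta\|_\TV\,.
\end{equation}

If $|\theta-\theta_*|\geqslant8KM$, we choose $m=\bar\rho$, which is $m_\theta$-regular because $W_{m_\theta}$ is bounded and Lipschitz. By~\ref{t:prod} and $|\na W_{m_\theta}|\leqslant2M\sqrt N$,
\[
\sqrt{\cI(\bar\rho|m_\theta)}\leqslant\sqrt{\cI(\rho|m_\theta^{\otimes N})/N}\leqslant\sqrt{\cI(\rho|\mu_\theta^N)/N}+2M\,.
\]
This $2M$ and the total variation term contribute at most $4KM\leqslant\frac12|\theta-\theta_*|$ to the right-hand side of~\eqref{eq:EBtheta}, and~\eqref{eq:claim} follows.

If $|\theta-\theta_*|<8KM$, we choose $m=m_\theta$, so that~\eqref{eq:EBtheta} reads $|\theta-\theta_*|\leqslant(1+KL)|\theta-m_\theta(\varphi)|$. For $\theta$ in this ball, the measures $m_\theta$ satisfy a common LSI by~\ref{t:BE}. Thus~\ref{t:T1} and Lemma~\ref{lem:entropy} give
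\[
|\bar\rho(\varphi)-m_\theta(\varphi)|^2\leqslant\frac CN\cH(\rho|m_\theta^{\otimes N})\leqslant\frac CN\big(1+\cI(\rho|\mu_\theta^N)\big)\,,
\]
and~\eqref{eq:claim} follows from the triangle inequality.

\medskip
\noindent\emph{Step 2: random $\theta$.} Let $\rho=F\mu_\infty^N$ be $\mu_\infty^N$-regular. Take $\bX\sim\rho$, an independent standard Gaussian vector $G$ in $\R^k$, and
\[
\Theta=\pi_\bX(\varphi)+G/\sqrt N\,.
\]
By Bayes' formula, the law of $\bX$ given $\Theta=\theta$ is $\rho^\theta\propto F\mu_\theta^N$. Consequently,
\[
\E\,\cI(\rho^\Theta|\mu_\Theta^N)=\E|\na\ln F(\bX)|^2=\cI(\rho|\mu_\infty^N)\,,\qquad\Theta-\overline{\rho^\Theta}(\varphi)=\frac{\E[G|\Theta]}{\sqrt N}\,.
\]
Applying~\eqref{eq:claim} to $\rho^\Theta$ and taking expectations, we obtain
\[
N\E|\pi_\bX(\varphi)-\theta_*|^2\leqslant N\E|\Theta-\theta_*|^2\leqslant C\big(k+1+\cI(\rho|\mu_\infty^N)\big)\,.\qedhere
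\]
\end{proof}

\subsection{From the moment bound to the LSI}

\begin{proof}[Proof of Proposition~\ref{prop:LSI}]
Write $\mu=\mu_\infty^N$, $\nu=\mu_*^{\otimes N}$, and $W,Q,P$ for $W_{\mu_*},Q_{\mu_*},P_{\mu_*}$. By Lemma~\ref{lem:min}, $\mu_*\propto e^{-u_{\mu_*}}$. Hence $\mu_*$ satisfies an LSI by~\ref{t:BE}, and~\eqref{eq:expansion} shows that
\[
\mu=Z^{-1}e^{Q-W}\nu\propto e^QP\,,\qquad Z=\nu(e^{Q-W})\,.
\]

\noindent\emph{Step 1: defective LSI.} For $\mu$-regular $\rho$, the bound $|\na Q|^2\leqslant2L^2Q$ gives $\cI(\rho|P)\leqslant2\cI(\rho|\mu)+4L^2\rho(Q)$, and $\rho(Q)$ is controlled by~\eqref{eq:moment}. By Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:master}
\cH(\rho|\nu)+\rho(W)+\rho(Q)\leqslant C\big(1+\cI(\rho|\mu)\big)\,.
\end{equation}
This extends to every probability measure $\rho=f^2\mu$ with $f$ bounded and Lipschitz: apply it to the density $(f^2+\varepsilon)/(1+\varepsilon)$, whose Fisher information is smaller, and use Fatou's lemma.

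Since $0\leqslant\cH(\mu|\nu)=\mu(Q-W)-\ln Z$, the case $\rho=\mu$ of~\eqref{eq:master} gives $Z\leqslant C$. Therefore
\begin{equation}\label{eq:defective}
\cH(\rho|\mu)=\cH(\rho|\nu)+\rho(W-Q)+\ln Z\leqslant C\big(1+\cI(\rho|\mu)\big)\,.
\end{equation}
By homogeneity, this is the first hypothesis of~\ref{t:Rot}.

\medskip
\noindent\emph{Step 2: Poincaré inequality.} We claim that, for bounded Lipschitz $f\geqslant0$ with $\nu(f=0)\geqslant\frac12$,
\begin{equation}\label{eq:half}
\mu(f^2)\leqslant C\mu(|\na f|^2)\,.
\end{equation}
We may assume that $\mu(f^2)=1$ and $\mu(|\na f|^2)\leqslant1$. Then $\rho=f^2\mu$ gives mass at least $\frac34$ to $A=\{f\geqslant\frac12\}$, and $\cH(\rho|\nu)\leqslant C$ by~\eqref{eq:master}. The entropy inequality
\[
\rho(A)\ln\frac1{\nu(A)}\leqslant\cH(\rho|\nu)+\ln2
\]
yields $\nu(A)\geqslant c$. The function $g=\min(2f,1)$ thus has $\Var_\nu(g)\geqslant\nu(g=0)\nu(g=1)\geqslant c/2$. As $e^{-W}\nu\leqslant Z\mu\leqslant C\mu$, Lemma~\ref{lem:weak} gives, for all $R>0$,
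\[
\frac c2\leqslant\frac{12M}R+Ce^R\mu(|\na f|^2)\,.
\]
The choice $R=48M/c$ proves~\eqref{eq:half}.

Now let $f$ be any bounded Lipschitz function and $b$ a median of $f$ under $\nu$. Applying~\eqref{eq:half} to $(f-b)_+$ and $(f-b)_-$, we get
\[
\Var_\mu(f)\leqslant\mu\big((f-b)^2\big)\leqslant C\mu(|\na f|^2)\,.
\]
With~\eqref{eq:defective} and~\ref{t:Rot}, this shows that $\lambda_N\geqslant c$ for all $N\geqslant1$.
\end{proof}

\section{Remaining proofs}\label{sec:other}

\subsection{Minimisers}\label{sec:min}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
(i) On $\R^d$, the quantity $\cH(\rho)+\frac{c_0}2\rho(|x|^2)$ is a relative entropy up to a constant, so $\cF(\rho)\geqslant\frac{c_0}2\rho(|x|^2)-C$. This gives the lower bound, the bound on $\rho(\varphi)$, and the relative $\mathcal W_1$-compactness of the sublevel sets in $\cP(E)$. On $\T^d$ these three facts are clear. It remains to see that $\cF$ is $\mathcal W_1$-lower semicontinuous. Indeed, $\cH(\rho)+\rho(V)$ is a relative entropy up to a constant, $\cE_c$ is the supremum of its continuous tangents $\rho\mapsto\cE_c(m)+(\rho-m)(e_m)$, and $\rho\mapsto\rho(\varphi)$ is continuous.

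(ii) Let $\hat m$ be the probability measure proportional to $\exp(-u_m-\na q(m(\varphi))\cdot\varphi)$. Along $(1-t)m+t\hat m$, bound the entropy by its chord and differentiate the other terms. The upper right derivative of the minimised functional at $t=0$ is then at most
\[
\cH(\hat m)-\cH(m)+(\hat m-m)\big(u_m+\na q(m(\varphi))\cdot\varphi\big)=-\cH(m|\hat m)\,.
\]
It is non-negative by minimality, so $m=\hat m$.
\end{proof}

\subsection{The error bound}

\begin{proof}[Proof of Proposition~\ref{prop:EB}]
Fix $a>0$ with $aC_1<1$ and $2a^2L^2<\lambda$. For $\zeta\in\R^k$ with $|\zeta|=a$, Lemma~\ref{lem:min}(i) shows that
\[
J(\rho)=\sqrt{\cF^c(\rho)}-\zeta\cdot\rho(\varphi)
\]
has compact sublevel sets, hence a minimiser $p$. Put $s=\sqrt{\cF^c(p)}$. For all $\rho$,
\[
\cF^c(\rho)-s^2\geqslant2s\big(\sqrt{\cF^c(\rho)}-s\big)\geqslant2s\,\zeta\cdot(\rho-p)(\varphi)\,,
\]
so $p$ also minimises $\cF(\rho)-2s\,\zeta\cdot\rho(\varphi)$. By~\eqref{eq:PL} and Lemma~\ref{lem:min}(ii),
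\[
2\lambda s^2\leqslant\cI(p)=4s^2p\big(|\na(\zeta\cdot\varphi)|^2\big)\leqslant4a^2L^2s^2\,.
\]
This forces $s=0$, and then $p=\mu_*$ by uniqueness. So $J(m)\geqslant J(\mu_*)$ for every $m$ and every $\zeta$ of norm $a$, which gives
\[
a|m(\varphi)-\theta_*|\leqslant\sqrt{\cF^c(m)}\leqslant\sqrt{\cI(m)/(2\lambda)}\,.\qedhere
\]
\end{proof}

\subsection{The converse implication}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let $0<\kappa<\limsup\lambda_N$, and let $N\to\infty$ along a sequence on which $\lambda_N\geqslant\kappa$. Take $m\in\cP(E)$ with $\cI(m)<\infty$. The measure proportional to $e^{-u_m}$ satisfies an LSI by~\ref{t:BE}, so $\cF(m)<\infty$ and $v=\ln m+u_m\in L^1(m)$.

We test the LSI on $P_m$. By Lemma~\ref{lem:W} and Jensen's inequality, $z_N=m^{\otimes N}(e^{-W_m})$ lies in $[e^{-2M},1]$. Thus $P_m\leqslant e^{2M}m^{\otimes N}$. It follows that $P_m(Q_m)$ is bounded in $N$, and that the law of large numbers holds under $P_m$: for $h\in L^1(m)$, $\int|\pi_\bx(h)-m(h)|P_m(\dd\bx)\to0$. With $Z_N=\int e^{-U_N}$, the expansion~\eqref{eq:expansion} reads
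\[
\ln\frac{\dd P_m}{\dd\mu_\infty^N}(\bx)=N\cF(m)+N(\pi_\bx-m)(v)-Q_m(\bx)+\ln\frac{Z_N}{z_N}\,.
\]
The law of large numbers for $v$ and $|\na v|^2$, together with $|\na Q_m|^2\leqslant2L^2Q_m$, gives
\[
\frac1N\cH(P_m|\mu_\infty^N)=\cF(m)+\frac{\ln Z_N}N+o(1)\,,\qquad\frac1N\cI(P_m|\mu_\infty^N)=\cI(m)+o(1)\,.
\]
Minimisers of $\cF$ have $\cI=0$ by Lemma~\ref{lem:min}(ii). Taking $m=\mu_*$ in the first identity shows that $N^{-1}\ln Z_N\geqslant-\inf\cF-o(1)$. For general $m$, LSI($\kappa$) then yields $2\kappa\cF^c(m)\leqslant\cI(m)$ in the limit. Hence $\lambda\geqslant\kappa$.

If $m$ is any minimiser, the second identity and LSI($\kappa$) give $\cH(P_m|\mu_\infty^N)=o(N)$. By~\ref{t:T1}, for every Lipschitz $h$,
\[
m(h)=\lim\overline{P_m}(h)=\lim\overline{\mu_\infty^N}(h)\,.
\]
The last expression does not involve $m$, so the minimiser is unique.
\end{proof}

\begin{thebibliography}{99}

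\bibitem{Aida} S.~Aida. Uniform positivity improving property, Sobolev inequalities, and spectral gaps. \emph{J. Funct. Anal.} 158 (1998).

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems. arXiv:2503.24372.

\bibitem{BDLM} J.~Bolte, A.~Daniilidis, O.~Ley and L.~Mazet. Characterizations of Łojasiewicz inequalities and applications. arXiv:0802.0826.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CRW} F.~Chen, Z.~Ren and S.~Wang. Uniform-in-time propagation of chaos for mean field Langevin dynamics. arXiv:2212.03050.

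\bibitem{CNZ} S.~Chewi, A.~Nitanda and M.~S.~Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. arXiv:2409.10440.

\bibitem{CS} S.~Chewi and A.~J.~Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak-Łojasiewicz constant. arXiv:2411.11415.

\bibitem{DGPS} M.~G.~Delgadino, R.~S.~Gvalani, G.~A.~Pavliotis and S.~A.~Smith. Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions. \emph{Comm. Math. Phys.} 401 (2023).

\bibitem{DGR} M.~G.~Delgadino, R.~S.~Gvalani and M.~Rosenzweig. The mean-field limit of the log Sobolev constant. arXiv:2612.41399.

\bibitem{DIL} D.~Drusvyatskiy, A.~D.~Ioffe and A.~S.~Lewis. Nonsmooth optimization using Taylor-like models: error bounds, convergence, and termination criteria. arXiv:1610.03446.

\bibitem{GLNW} A.~Guillin, W.~Liu, B.~Nectoux and L.~Wu. From one particle to $N$ particles: uniform transport-information and log-Sobolev inequalities for Coulomb gases on the torus. arXiv:2610.35350.

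\bibitem{GLWZ} A.~Guillin, W.~Liu, L.~Wu and C.~Zhang. Uniform Poincaré and logarithmic Sobolev inequalities for mean field particle systems. \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{Mon} P.~Monmarché. Equivalence between $N$-particle log-Sobolev inequalities and non-linear Łojasiewicz inequalities for a class of mean field systems. arXiv:2609.06574.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem{RW} M.~Röckner and F.-Y.~Wang. Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185 (2001).

\bibitem{Wang24} S.~Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. arXiv:2408.03283.

\bibitem{Wang25} S.~Wang. Large-scale concentration and relaxation for mean-field Langevin particle systems. arXiv:2508.16428.

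\end{thebibliography}

\end{document}
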